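\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Step Function Skew Products]{Typical Step Function Skew Products Are Not Rationally Ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every mean zero step function $\varphi$ with values in $\R^d$, and almost every $\alpha$, we decide whether the skew product $(x,y)\mapsto(x+\alpha,y+\varphi(x))$ is rationally ergodic. It is either boundedly rationally ergodic or not even weakly rationally ergodic, and an explicit condition on $\varphi$ tells which. The second alternative holds whenever the values of $\varphi$ span two or more dimensions, and for typical real step functions with three or more discontinuities. It also holds for the sawtooth function. Thus the theorem of Aaronson, Bromberg and Chandgotia for quadratic irrationals does not extend to typical rotations.
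\end{abstract}

\maketitle

\section{Introduction}

This paper concerns skew products of an irrational rotation by a function of mean zero, which are among the oldest examples in infinite ergodic theory. In 1982, Aaronson and Keane \cite{AK82} studied the visits to zero of the walk generated by $1_{[0,1/2)}-1_{[1/2,1)}$ and obtained rational ergodicity for certain quadratic rotation numbers. This was refined by Avila, Dolgopyat, Duryev and Sarig \cite{ADDS15}, and extended to some badly approximable numbers by Aaronson, Bromberg and Nakada \cite{ABN17}. Aaronson, Bromberg and Chandgotia \cite{ABC18} then proved bounded rational ergodicity for vector valued step functions with rational discontinuities, over quadratic irrationals. All these rotation numbers lie in a null set. As far as we know, the literature leaves open whether step function skew products are rationally ergodic over a typical rotation. We answer this question for every step function. The answer is negative except for a thin class, which we identify. We do not describe the exceptional null set of rotation numbers.

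Let $T$ be a conservative ergodic transformation preserving a $\sigma$-finite measure $\mu$. For a set $F$ of positive finite measure write
\[
S_N1_F=\sum_{k=0}^{N-1}1_F\circ T^k,\qquad u_N(F)=\sum_{k=0}^{N-1}\mu(F\cap T^{-k}F).
\]
Following Aaronson \cite{Aa77,Aa79}, $T$ is {\bf boundedly rationally ergodic} if $\|S_N1_F\|_\infty=O(u_N(F))$ for some such $F$, and {\bf rationally ergodic} if $\int_F(S_N1_F)^2d\mu=O(u_N(F)^2)$ for some such $F$. It is {\bf weakly rationally ergodic} if, for some such $F$ and all measurable $Y,Y'\subset F$,
\[
\lim_{N\to\infty}\frac1{u_N(F)}\sum_{k=0}^{N-1}\mu(Y\cap T^{-k}Y')=\frac{\mu(Y)\mu(Y')}{\mu(F)^2}.
\]
Each of the three properties implies the next \cite{Aa77}.

Our method comes from the rank-one construction by which Adams and Silva \cite{AS16} separated the last two properties. At each stage they add spacers to all but one thin subcolumn, so that points of this subcolumn return much more often than the others. The thin subcolumns of different stages are independent, so no set $F$ can avoid them. We show that a large partial quotient of $\alpha$ performs the same operation on a skew product. The drift of the cocycle plays the part of the spacers, and the points where the drift degenerates form the thin subcolumn. One large partial quotient need not make this subcolumn thin. In that case we use several at once, and we prove that almost every $\alpha$ supplies them.

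\section{Construction of the Examples}

\subsection{The skew products}
Let $\T=\R/\Z$, with Lebesgue measure $\lambda$ and distance to zero $\|\cdot\|$. Let $Rx=x+\alpha$, where $\alpha\in(0,1)$ is irrational. Throughout, $\varphi:\T\to\R^d$ is right continuous and piecewise absolutely continuous, has mean zero, and has at least one discontinuity. We assume that its values span $\R^d$. Let $\Gamma$ be the closed subgroup they generate, with Haar measure $\nu$. The map
\[
T(x,y)=T_{\alpha,\varphi}(x,y)=(x+\alpha,\,y+\varphi(x))
\]
preserves $\mu=\lambda\times\nu$ on $\T\times\Gamma$. Define $\varphi_k$, $k\in\Z$, by $T^k(x,y)=(R^kx,y+\varphi_k(x))$.

Let $V$ be the total variation of $\varphi$. We write $B_r$ for the closed ball of radius $r$ about $0$ in $\R^d$, and $\vol$ for Lebesgue measure on $\R^d$. The notation $\lesssim$ hides a constant that may depend on $\varphi$ and $\nu$, and in Lemma~\ref{metric}(ii) and Section~\ref{sec:pos} also on $\alpha$.

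\subsection{Profiles}
Let $\beta=(\beta_1,\dots,\beta_s)$ list the discontinuities of $\varphi$, and let $\sigma_1,\dots,\sigma_s$ be the jumps. Put $\chi(x)=\frac12-\{x\}$ and
\[
\psi_\tau(t)=\sum_{j=1}^s\sigma_j\,\chi(t-\tau_j),\qquad \tau\in\T^s .
\]
Then $\varphi=\psi_\beta+f$ with $f$ absolutely continuous and of mean zero. It is a step function exactly when $f=0$ and $\sum\sigma_j=0$. For $q\in\N$ set
\[
P_q\varphi(t)=\sum_{x:\,qx=t}\varphi(x),\qquad \kappa(q)=\|P_q\varphi\|_1 .
\]
Since $P_q\chi=\chi$, we have $P_q\varphi=\psi_{q\beta}+P_qf$. Comparing a Riemann sum with the integral gives $\|P_q\varphi\|_\infty\le V$.

Let $H\subset\T^s$ be the closure of $\{q\beta:q\in\N\}$. We call $\psi_\tau$, for $\tau\in H$, a {\bf profile}. The set $H$ is a compact group in which $(q\beta)$ is equidistributed. So $\{q:q\beta\in U\}$ has positive lower density for each nonempty open $U\subset H$.

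\subsection{The balanced family}
A real step function $\varphi$ is {\bf balanced} if there is $c_0>0$ such that
\begin{equation}\label{balanced}
|P_q\varphi(t)|\ge c_0\,\kappa(q)\qquad\text{for all }q\in\N,\ t\in\T .
\end{equation}
Some of the functions $P_q\varphi$ may vanish identically. The condition does not involve $\alpha$.

\subsection{The rotation}
Let $\alpha=[a_1,a_2,\dots]$ have convergents $p_i/q_i$, with $q_0=1$, and put $\delta_i=q_i\alpha-p_i$. Recall from \cite{Kh64} that
\begin{equation}\label{cf}
\frac1{2q_{i+1}}<|\delta_i|<\frac1{q_{i+1}},\qquad \frac1{3a_{i+1}}<q_i|\delta_i|<\frac1{a_{i+1}},
\end{equation}
that $|\delta_{i-1}|=a_{i+1}|\delta_i|+|\delta_{i+1}|$, and that
\begin{equation}\label{sep}
\|k\alpha\|\ge|\delta_i|\qquad\text{for }0<|k|<q_{i+1}.
\end{equation}
The Denjoy--Koksma inequality \cite{He79} states that $\|\varphi_{q_i}\|_\infty\le V$.

For $0\le k<q_i$ the point $R^kx$ is within $|\delta_i|$ of $x+kp_i/q_i$, and these latter points are the solutions $x'$ of $q_ix'=q_ix$. If $\|q_ix-q_i\beta_j\|>q_i|\delta_i|$ for all $j$, then none of the $q_i$ disjoint arcs joining these pairs of points contains a discontinuity. For such $x$,
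\begin{equation}\label{drift}
|\varphi_{q_i}(x)-P_{q_i}\varphi(q_ix)|\le\sup\Big\{\int_Y|\varphi'|\,d\lambda:\lambda(Y)\le 1/a_{i+1}\Big\}.
\end{equation}
The right side is zero for a step function. Thus $P_{q_i}\varphi$ gives the drift of $T^{q_i}$ as a function of $q_ix$.

\section{Main Results}

The two theorems below are proved in Sections~\ref{sec:pos} and~\ref{sec:neg}, using the tools of Section~\ref{sec:tools}. The null set of $\alpha$ may depend on $\varphi$. For $q_n\le N<q_{n+1}$ put
\[
w_i=a_{i+1}\kappa(q_i),\qquad D_n=\Big(\sum_{i<n}w_i^2\Big)^{1/2},\qquad D(N)=D_n+\frac N{q_n}\kappa(q_n).
\]

\begin{theorem}\label{positive}
Let $\varphi$ be a balanced real step function. For almost every $\alpha$, the map $T_{\alpha,\varphi}$ is boundedly rationally ergodic. For $F=\T\times(\Gamma\cap B_1)$ and large $N$, both $u_N(F)$ and $\|S_N1_F\|_\infty$ are within constant factors of $N/D(N)$.
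\end{theorem}

\begin{theorem}\label{negative}
Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\varphi$ is a step function and $d\ge2$;
\item $\varphi$ is a real step function that is not balanced;
\item $d=1$ and the jumps of $\varphi$ have nonzero sum.
\end{enumerate}
Then, for almost every $\alpha$, the map $T_{\alpha,\varphi}$ is conservative and ergodic, but not weakly rationally ergodic.
\end{theorem}

Case (iii) includes the sawtooth $\{x\}-\frac12$.

\begin{corollary}\label{dichotomy}
Let $\varphi$ be a step function. For almost every $\alpha$, bounded rational ergodicity, rational ergodicity and weak rational ergodicity are equivalent for $T_{\alpha,\varphi}$. They hold if and only if $d=1$ and $\varphi$ is balanced.
\end{corollary}

\begin{proof}
Theorem~\ref{positive} gives the strongest of the three properties in the balanced case. Theorem~\ref{negative} excludes the weakest in all other cases.
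\end{proof}

\begin{corollary}\label{examples}
Let $\varphi$ be a real step function with $s$ discontinuities. The following hold for almost every $\alpha$.
\begin{enumerate}[(i)]
\item If all $\beta_j$ lie in $Q^{-1}\Z$, then $T_{\alpha,\varphi}$ is rationally ergodic if and only if each of $P_1\varphi,\dots,P_Q\varphi$ is either identically zero or nowhere zero.
\item If $1,\beta_1,\dots,\beta_s$ are rationally independent, then $T_{\alpha,\varphi}$ is rationally ergodic if and only if $s=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $P_q\varphi=\psi_{q\beta}$ depends only on $q$ modulo $Q$, so the stated condition is equivalent to \eqref{balanced}.

If $s=2$, a nonzero profile takes the values $\sigma_1(1-t)$ and $-\sigma_1t$ on arcs of lengths $t$ and $1-t$. So \eqref{balanced} holds with $c_0=\frac12$. If $s\ge3$ in (ii), then $H=\T^s$, and two jumps, say $\sigma_1$ and $\sigma_2$, have the same sign. Take $\tau_1=0$, $\tau_2=\frac12$, and $\tau_j=\sigma_2/(2\sigma_1+2\sigma_2)$ for $j\ge3$. Then $\psi_\tau$ takes the values $\sigma_1$, $-\sigma_2$ and $0$ on three arcs. Letting $q\beta\to\tau$ shows that \eqref{balanced} fails. Apply Corollary~\ref{dichotomy}.
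\end{proof}

For example, $\varphi=1_{[0,1/3)}-1_{[2/3,1)}$ gives an ergodic map of $\T\times\Z$ that is not weakly rationally ergodic, for almost every $\alpha$.

\section{Typical Rotations}\label{sec:tools}

Dolgopyat and Sarig \cite{DS18} used a single dominant partial quotient, with a constraint on the corresponding denominator, to rule out temporal limit theorems for almost every $\alpha$. We need any prescribed number of dominant partial quotients.

\begin{lemma}\label{metric}
Let $\cQ\subset\N$ have positive lower density. Almost every $\alpha$ has the following properties.
\begin{enumerate}[(i)]
\item For all $L\in\N$ and $\epsilon>0$ there are $A,n\in\N$ and an $L$-element set $I\subset\{0,\dots,n-1\}$, with $A$ and $\min I$ arbitrarily large, such that
\[
q_i\in\cQ\ \text{ and }\ A\le a_{i+1}\le2A\quad(i\in I),\qquad \sum_{i<n,\ i\notin I}a_{i+1}^2\le\epsilon A^2 .
\]
\item $\max\{a_{i+1}:i<n,\ q_i\in\cQ\}\gtrsim n^{0.9}$ for all large $n$.
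\end{enumerate}
\end{lemma}

\begin{proof}
For a finite word $\bw$ of positive integers, let $q(\bw)$ be the denominator of its continued fraction and $|\bw|_2$ its Euclidean norm. Let $\lambda(\bw)$ be the length of its cylinder, the interval of numbers whose expansion begins with $\bw$. The standard distortion bounds are
\begin{equation}\label{distortion}
\lambda(\bw)\ge\frac1{2q(\bw)^2},\qquad \frac12\le\frac{\lambda(\bw\bu)}{\lambda(\bw)\lambda(\bu)}\le2 .
\end{equation}
In particular $\lambda\{a_k\ge t\}\le2/t$.

\smallskip
\noindent{\bf Claim.} There are $M\in\N$ and $c>0$ such that the following holds for all large $m\in\N$. Let $q(\bw)\le e^m$ and let $A\ge Mm$ be an integer. Consider the words $\bw\bu a$, where $a$ is a single digit and
\[
q(\bw\bu)\in\cQ\cap[e^{5m},e^{6m}],\qquad|\bu|_2<Mm,\qquad A\le a\le2A .
\]
Their cylinders are disjoint and have total length at least $c(m/A)\lambda(\bw)$.
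\smallskip

The cylinders are disjoint because $a$ is the first digit after $\bw$ that is at least $A$. Let $\Phi$ be Euler's function. Since $\sum_{q\le X}q/\Phi(q)=O(X)$, the set $\cQ'=\{q\in\cQ:\Phi(q)\ge\eta q\}$ has positive lower density for some $\eta>0$.

Let $q\in\cQ'\cap[e^{5m},e^{6m}]$. By inclusion and exclusion, the interior of the cylinder of $\bw$ contains $\lambda(\bw)\Phi(q)+O(\sqrt q)$ reduced fractions with denominator $q$. As $\lambda(\bw)\ge q^{-2/5}/2$, this number is at least $\eta\lambda(\bw)q/2$ when $m$ is large. Each of these fractions is the value of a word $\bw\bu$ with $\lambda(\bw\bu)\ge1/(2q^2)$. Summing over $q$, we get
\[
\sum_{\bu:\ q(\bw\bu)\in\cQ\cap[e^{5m},e^{6m}]}\lambda(\bw\bu)\ge c_1m\lambda(\bw),
\]
with $c_1>0$ depending only on $\cQ$.

A word of length $\ell$ has denominator at least $2^{(\ell-1)/2}$, so these words $\bu$ have length at most $20m$. We have $\int_{\{a_k\le Mm\}}a_k^2\,d\lambda\le4Mm$. A union bound and Markov's inequality therefore give
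\[
\lambda\Big\{\sum_{k\le20m}a_k^2\ge M^2m^2\Big\}\le\frac{40}M+\frac{80}M .
\]
By \eqref{distortion}, the words with $|\bu|_2\ge Mm$ contribute at most $4800m\lambda(\bw)/M$ to the sum above. For large $M$ this is at most $c_1m\lambda(\bw)/2$. Finally $\sum_{a=A}^{2A}\lambda(a)\ge1/(2A)$, so \eqref{distortion} proves the claim with $c=c_1/8$.

(i) Choose an integer $K\ge7^LM$ with $M^2\sum_{l<L}7^{2l}\le\epsilon K^2/2$. Given any word $\bw$, take $m$ large and put $A=Km$. Apply the claim $L$ times in succession, with the parameters $m,7m,\dots,7^{L-1}m$ and the same $A$. This is allowed because a step with parameter $m'$ produces denominators at most $(2A+1)e^{6m'}\le e^{7m'}$.

For large $m$ we have $|\bw|_2^2\le\epsilon A^2/2$. Every $\alpha$ in the resulting cylinders then has a triple $(A,n,I)$ as in (i), with $A\ge m$ and $q_{\min I}\ge e^{5m}$. These cylinders fill at least a fraction $(c/K)^L$ of the cylinder of $\bw$. So for each $m_0$, the set of $\alpha$ having such a triple with some $m\ge m_0$ has relative measure at least $(c/K)^L$ in every cylinder. By the martingale convergence theorem it has full measure. Intersect over $m_0$, $L$ and rational $\epsilon$.

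(ii) Let $\bw_k$ be the shortest initial word of $\alpha$ with $q(\bw_k)>e^{6\cdot7^k}$. Let $E_k$ be the event that some $i$ has $q_i\in\cQ$, $q_i\le e^{6\cdot7^k}$ and $a_{i+1}\ge7^k$. Let $G_k$ be the event $q(\bw_{k-1})>e^{7^k}$. Both are determined by $\bw_k$. By the claim with $m=7^k$ and $A=Mm$, the event $E_k\cup G_k$ has conditional probability at least $c/M$ given $\bw_{k-1}$, for large $k$. The probability that $E_j\cup G_j$ fails for all $j\in(0.9k,k]$ is thus exponentially small in $k$.

Almost every $\alpha$ satisfies $q_{i+1}\le q_i^{7/6}$ for large $i$, and so lies in only finitely many $G_j$. By the Borel--Cantelli lemma, almost every $\alpha$ lies, for each large $k$, in some $E_j$ with $j\in(0.9k,k]$. Given $n$, take the largest $k$ with $e^{6\cdot7^k}<q_n$. Then $7^k\gtrsim\log q_n\gtrsim n$, and (ii) follows.
\end{proof}

A {\bf resonance} of order $L$ with target $\tau\in H$ is a sequence of triples $(A,n,I)$, with $I=\{i_1<\dots<i_L\}\subset\{0,\dots,n-1\}$, along which $A\to\infty$, $i_1\to\infty$, and
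\[
A\le a_{i+1}\le2A,\quad q_i\beta\to\tau\quad(i\in I),\qquad \sum_{i<n,\ i\notin I}a_{i+1}^2=o(A^2).
\]
We suppress the index of the sequence. Part (iii) of the next lemma takes the place of the Mixing Lemma in \cite{AS16}.

\begin{lemma}\label{resonance}
\begin{enumerate}[(i)]
\item Almost every $\alpha$ has resonances of every order with every target in $H$.
\item Along a resonance with target $\tau$, and for $i\in I$, we have $P_{q_i}\varphi\to\psi_\tau$ in $L^1$. Moreover $\varphi_{q_i}(x)-\psi_\tau(q_ix)\to0$, uniformly for $q_ix$ in any compact set that misses $\tau_1,\dots,\tau_s$.
\item Let $J_1,\dots,J_L$ be arcs and $E=\{x:q_{i_l}x\in J_l\text{ for all }l\}$. Along a resonance, $\int_Eh\,d\lambda\to\prod_l\lambda(J_l)\int h\,d\lambda$ for every $h\in L^1(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{metric}(i) to the sets $\{q:q\beta\in U\}$, with $U$ in a countable base of $H$, and diagonalize.

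For (ii), note that $P_qf\to0$ uniformly. Indeed, $f$ can be approximated in variation by trigonometric polynomials of mean zero, and $P_q$ annihilates each of these for large $q$. Also $\psi_{q_i\beta}\to\psi_\tau$ in $L^1$ and uniformly on the compact sets in question. Now use \eqref{drift}.

For (iii), we have $q_{i_1}\to\infty$ and $q_{i_{l+1}}\ge Aq_{i_l}$. Hence $|\sum_lr_lq_{i_l}|\to\infty$ for each nonzero $r\in\Z^L$. The Riemann--Lebesgue lemma gives the analogue of (iii) for trigonometric polynomials in $(q_{i_1}x,\dots,q_{i_L}x)$, and (iii) follows by approximating the indicator of $\prod J_l$ from above and below.
\end{proof}

Ergodicity of such skew products has been studied extensively; see \cite{Or83,Pa90,ABC18}. What we need follows by the usual argument with essential values.

\begin{lemma}\label{ergodic}
If $\varphi$ is a step function, or if $d=1$ and $\sum\sigma_j\ne0$, then $T_{\alpha,\varphi}$ is conservative and ergodic for almost every $\alpha$.
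\end{lemma}

\begin{proof}
A point $v$ is an essential value if, for each $\epsilon>0$ and each $Y\subset\T$ of positive measure, some set $Y\cap R^{-k}Y\cap\{|\varphi_k-v|<\epsilon\}$ has positive measure. The essential values form a closed subgroup of $\Gamma$, and $T$ is ergodic if this subgroup is $\Gamma$ \cite{Sc77}.

Let $\tau\in H$ and $v=\psi_\tau(t)$, where $t\notin\{\tau_1,\dots,\tau_s\}$. Take a resonance of order one with target $\tau$ and $I=\{i\}$, and a short arc $J$ about $t$. By Lemma~\ref{resonance}, eventually $|\varphi_{q_i}-v|<\epsilon$ on $E=\{q_ix\in J\}$, and $\lambda(Y\cap E)\to\lambda(J)\lambda(Y)$. Since $\lambda(Y\triangle R^{-q_i}Y)\to0$, the point $v$ is an essential value.

For a step function, the choice $\tau=\beta$ gives all the values of $\varphi$. In the other case, $\psi_0=(\sum\sigma_j)\chi$ gives an interval of essential values. So $T$ is ergodic. It is invertible and $\mu$ is nonatomic, so it is also conservative.
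\end{proof}

The next lemma is a form of the standard variance estimate for ergodic sums over a rotation; compare \cite{CIL19}. Let $\Psi_q$ be the primitive of $P_q\varphi$ with mean zero, and put
\[
g_i(x)=\frac{\Psi_{q_i}(q_ix)}{q_i\delta_i}.
\]
By \eqref{cf}, $\|g_i\|_\infty\le3w_i$.

\begin{lemma}\label{coboundary}
Let $I\subset\{0,\dots,n-1\}$ and $G=\sum_{i\in I}g_i$. For $0\le k\le q_n$,
\[
\|\varphi_k-(G\circ R^k-G)\|_2\lesssim \#I+\Big(n+1+\sum_{i<n,\ i\notin I}w_i^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. We have $|\hat\varphi(m)|\lesssim1/|m|$. Define
\[
\tilde g_i(x)=\sum_{0<|r|q_i<q_{i+1}/4}\frac{\hat\varphi(rq_i)}{e(r\delta_i)-1}\,e(rq_ix).
\]
The function $g_i$ is given by the same series over all $r\neq0$, with the denominators replaced by $2\pi\sqrt{-1}\,r\delta_i$. In the range of the sum $|r\delta_i|\le\frac14$, so the reciprocals of the two denominators differ by $O(1)$. Hence
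\[
\|g_i-\tilde g_i\|_2^2\lesssim\sum_{r\ge1}r^{-2}+a_{i+1}^2\sum_{r\ge\max(1,\,a_{i+1}/4)}r^{-4}\lesssim1 .
\]
The $\tilde g_i$ have disjoint spectra, and $\|\tilde g_i\|_2\lesssim w_i+1$. It therefore suffices to show that $\varphi_k-\sum_{i<n}(\tilde g_i\circ R^k-\tilde g_i)$ has squared norm $O(n+1)$.

The $m$th Fourier coefficient of this function is zero if $m$ occurs in some $\tilde g_i$ with $i<n$. Otherwise it is $O(\min(k,\|m\alpha\|^{-1})/|m|)$. By \eqref{cf} and \eqref{sep}, as $m$ runs over $q_i$ consecutive integers the points $m\alpha$ are $1/(2q_i)$-separated. So over any such block
\begin{equation}\label{block}
\sum_m\min(2q_i,\|m\alpha\|^{-1})^2\lesssim q_i^2 .
\end{equation}
By symmetry take $m>0$. The remaining frequencies lie in the following ranges, where $i<n$.
\begin{enumerate}
\item $m\ge q_n$. Here $k\le q_n$, and we use blocks of length $q_n$.
\item $q_{i+1}/4\le m<q_{i+1}$. Here $\|m\alpha\|^{-1}\le2q_{i+1}$, and we use one block of length $q_{i+1}$.
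\item $q_i\le m<q_{i+1}/4$ and $q_i\nmid m$. Here $\|m\alpha\|\ge(1-m|\delta_i|)/q_i\ge3/(4q_i)$, and we use blocks of length $q_i$.
\end{enumerate}
By \eqref{block} and the convergence of $\sum r^{-2}$, each of these $2n+1$ ranges contributes $O(1)$.
\end{proof}

Orbits that are confined to a small region must return often. We use the following version of this familiar fact.

\begin{lemma}\label{confined}
Let $F\subset\T\times B_b$ have positive measure. Let $G:\T\to\R^d$ be measurable, and let $Z\subset\R^d$ be a compact set containing $G(x)$ for all $(x,y)\in F$. Suppose that
\[
\lambda\{|\varphi_k-(G\circ R^k-G)|>r\}\le\frac{\mu(F)}{2\nu(B_b)}\qquad(0\le k<N).
\]
Then $u_N(F)\gtrsim N\mu(F)^2/\vol(Z+B_{r+b+1})$.
\end{lemma}

\begin{proof}
Let $\Omega=\{(x,y):G(x)-y\in Z+B_{r+b}\}$. Every unit ball in $\R^d$ has $\nu$-measure at most $\nu(B_2)$, so Fubini's theorem gives $\mu(\Omega)\lesssim\vol(Z+B_{r+b+1})$. If $T^k(x,y)\in F$ and $|\varphi_k(x)-G(R^kx)+G(x)|\le r$, then $(x,y)\in\Omega$. Hence $\mu(\Omega\cap T^{-k}F)\ge\mu(F)/2$ for $k<N$. By the Cauchy--Schwarz inequality,
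\[
\frac{N^2\mu(F)^2}4\le\mu(\Omega)\int(S_N1_F)^2d\mu\le2N\mu(\Omega)\,u_N(F).\qedhere
\]
\end{proof}

\section{Boundedly Rationally Ergodic Examples}\label{sec:pos}

In this section $\varphi$ is a balanced real step function. The map $\tau\mapsto\|\psi_\tau\|_1$ is continuous, so $\{q:\kappa(q)>\kappa(1)/2\}$ has positive lower density. By Lemma~\ref{metric}(ii) and the classical bound $a_1+\dots+a_n=O(n^{1.1})$ \cite{Kh64}, almost every $\alpha$ satisfies, for large $n$,
\begin{equation}\label{typical}
W_n:=\max_{i<n}w_i\gtrsim n^{0.9},\qquad\sum_{i<n}w_i\lesssim n^{1.1}.
\end{equation}
Fix such an $\alpha$ for which $T$ is conservative and ergodic.

\begin{lemma}\label{onescale}
For all $i\ge0$, $x\in\T$, $z\in\R$ and $t\ge1$,
\[
\#\{0\le j\le a_{i+1}:|\varphi_{jq_i}(x)-z|\le t\}\lesssim\frac t{\kappa(q_i)},\qquad \max_{0\le j\le a_{i+1}}|\varphi_{jq_i}(x)|\lesssim w_i+1 .
\]
\end{lemma}

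\begin{proof}
The first bound is vacuous if $\kappa(q_i)=0$. The points $q_iR^{jq_i}x$, $0\le j<a_{i+1}$, advance in steps of $q_i\delta_i$ and are $q_i|\delta_i|$-separated, by \eqref{cf}. Call $j$ exceptional if its point is within $q_i|\delta_i|$ of some $q_i\beta_l$. There are at most $3s$ exceptional $j$, and the others form at most $3s+1$ runs of consecutive integers.

The points of one run stay in one arc $J$ on which $P_{q_i}\varphi$ has a constant value $v$. By \eqref{drift}, $\varphi_{jq_i}(x)$ is an arithmetic progression with difference $v$ along the run. Since $|v|\ge c_0\kappa(q_i)$ and $\kappa(q_i)\le V$, the first bound follows. The run has at most $3a_{i+1}\lambda(J)+1$ terms and $|v|\lambda(J)\le\kappa(q_i)$, so its total displacement is at most $3w_i+V$. Each exceptional step has size at most $V$. This gives the second bound.
\end{proof}

\begin{lemma}\label{allscales}
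For large $n$, and all $x\in\T$ and $z\in\R$,
\[
\#\{0\le k<q_n:|\varphi_k(x)-z|\le1\}\lesssim q_n/D_n .
\]
\end{lemma}

\begin{proof}
Put $W=W_n$ and $I=\{i<n:w_i\ge n^{1/2}\}$. By \eqref{typical},
\[
\#I\lesssim n^{0.6}\lesssim W,\qquad \sum_{i<n,\ i\notin I}w_i^2\lesssim n^{1.6}\lesssim W^2 .
\]
Also $w_{i^*}=W$ for some $i^*\in I$. Hence $\sum_{i\in I}w_i^2\gtrsim D_n^2$.

Choose independent random integers $j_i$, $i\in I$, with $j_i$ uniform in $\{0,\dots,a_{i+1}-1\}$. Put $\ell=\sum_{i\in I}j_iq_i$. Then $0\le\ell\le\sum_{i<n}a_{i+1}q_i\le2q_n$. We claim that
\begin{equation}\label{LO}
\Prob(|\varphi_\ell(x)-z|\le1)\lesssim1/D_n\qquad\text{for all }x,z .
\end{equation}

The variables $X_i=\varphi_{j_iq_i}(x)$ are independent. Lemma~\ref{onescale} gives $|X_i|\lesssim w_i$ and $\Prob(|X_i-z|\le t)\lesssim t/w_i$ for $t\ge1$. Taking $t$ to be a small multiple of $w_i$ shows that $\operatorname{Var}X_i\gtrsim w_i^2$. By the Berry--Esseen theorem, $\sum X_i$ lies in any given interval of length $O(W)$ with probability $O(W/D_n)$.

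Let $\ell_i=\sum_{l\in I,\,l>i}j_lq_l$. Then $\varphi_\ell(x)=\sum_{i\in I}\varphi_{j_iq_i}(R^{\ell_i}x)$ and
\[
\|\ell_i\alpha\|\le\sum_{l>i}a_{l+1}|\delta_l|=|\delta_i|+|\delta_{i+1}|\le2|\delta_i| .
\]
By \eqref{sep}, the short arcs from $R^kx$ to $R^{k+\ell_i}x$, for $0\le k<q_{i+1}$, cover each point at most three times. So $|\varphi_{j_iq_i}(R^{\ell_i}x)-X_i|\le3V$. As $\#I\lesssim W$, the variable $\varphi_\ell(x)$ also lies in any given interval of length $O(W)$ with probability $O(W/D_n)$.

Now condition on all $j_i$ with $i\ne i^*$, and write $\ell=\ell'+j_{i^*}q_{i^*}$. Then
\[
\varphi_\ell(x)=\varphi_{\ell'}(x)+\varphi_{j_{i^*}q_{i^*}}(R^{\ell'}x).
\]
By Lemma~\ref{onescale}, the conditional probability that $|\varphi_\ell(x)-z|\le1$ is $O(1/W)$. If it is not zero, then $|\varphi_\ell(x)-z|\lesssim W$ for every value of $j_{i^*}$. This happens with probability $O(W/D_n)$, which proves \eqref{LO}.

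Finally, write each $k\in[0,q_n)$ as $k'+\ell$ and average over $\ell$. The number to be estimated is at most
\[
\sum_{-2q_n\le k'<q_n}\Prob\big(|\varphi_{k'}(x)+\varphi_\ell(R^{k'}x)-z|\le1\big)\lesssim q_n/D_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $q_n\le N<q_{n+1}$ with $n$ large. Cover $[0,N)$ by $\lceil N/q_n\rceil$ blocks of length $q_n$. Lemma~\ref{allscales} gives $\|S_N1_F\|_\infty\lesssim N/D_n$. Next split $[0,N)$ into its $q_n$ residue classes modulo $q_n$. Lemma~\ref{onescale} gives $\|S_N1_F\|_\infty\lesssim q_n/\kappa(q_n)$. Together these show that
\[
\|S_N1_F\|_\infty\lesssim N/D(N).
\]

For the lower bound, write $k<N$ as $jq_n+k'$ with $j\le N/q_n\le a_{n+1}+1$ and $0\le k'<q_n$. By \eqref{drift}, $\|\varphi_{q_n}\|_1\lesssim\kappa(q_n)+1/a_{n+1}$. By Lemma~\ref{coboundary} with $I=\emptyset$ and by \eqref{typical}, $\|\varphi_{k'}\|_2\lesssim D_n$. Thus $\|\varphi_k\|_1\lesssim D(N)$. By Markov's inequality, Lemma~\ref{confined} applies with $G=0$, $Z=\{0\}$ and $r$ a constant multiple of $D(N)$. It gives $u_N(F)\gtrsim N/D(N)$. Since $u_N(F)\le\mu(F)\|S_N1_F\|_\infty$, the theorem follows.
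\end{proof}

\section{Non-Weakly Rationally Ergodic Examples}\label{sec:neg}

Other ways for rational ergodicity to fail are known. Maharam transformations are not weakly rationally ergodic \cite{Aa77}, and Aaronson and Weiss \cite{AW18} constructed transformations that separate the $L^p$ versions of rational ergodicity introduced in \cite{AS16}. In the positive direction, Cirilo, Lima and Pujals \cite{CLP14} built skew products over rotations that are rationally ergodic along a subsequence. Our proof makes no claim about the subsequence version.

For $E\subset\T$ put
\[
u_N(F,E)=\sum_{k=0}^{N-1}\mu\big(F\cap(E\times\Gamma)\cap T^{-k}F\big).
\]
Adams and Silva observed that small sets cannot carry a fixed share of the returns of a rationally ergodic transformation \cite[Lemma~5.1]{AS16}. We begin with the corresponding statement for weak rational ergodicity, whose link with uniform integrability goes back to \cite{Aa77}.

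\begin{lemma}\label{small}
If $T$ is weakly rationally ergodic, there are $b>0$ and a set $F\subset\T\times B_b$ of positive measure with the following property. For each $\epsilon>0$ there is $\delta>0$ such that $u_N(F,E)\le\epsilon u_N(F)$ for all $N$, whenever $\lambda(E)\le\delta$.
\end{lemma}

\begin{proof}
Take a set as in the definition of weak rational ergodicity. Let $F$ be its intersection with $\T\times B_b$, where $b$ is large enough that $\mu(F)>0$. The measures
\[
Y\mapsto\frac1{u_N(F)}\sum_{k<N}\mu(Y\cap T^{-k}F),\qquad Y\subset F,
\]
are absolutely continuous and converge on every measurable $Y$. By the Vitali--Hahn--Saks theorem they are uniformly absolutely continuous. It remains to note that $\mu(F\cap(E\times\Gamma))\le\nu(B_b)\lambda(E)$.
\end{proof}

In the next two lemmas $F\subset\T\times B_b$ is any set of positive measure. The first shows that drift in $d$ independent directions makes returns rare, as spacers do in a rank-one construction.

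\begin{lemma}\label{upper}
Let $i_1,\dots,i_d<n$ be distinct indices with $a_{i_l+1}\ge A$, and let $J_1,\dots,J_d$ be arcs. Let $v_1,\dots,v_d\in\R^d$, $\theta>0$ and $0<\rho\le1$. Suppose that
\[
\Big|\sum_lt_lv_l\Big|\ge2\theta\sum_l|t_l|\qquad(t\in\R^d),
\]
and that $|\varphi_{q_{i_l}}(x)-v_l|\le\theta$ whenever $q_{i_l}x$ is within $\rho$ of $J_l$. Put $N=q_n$ and $E=\{x:q_{i_l}x\in J_l\text{ for all }l\}$. Then $u_N(F,E)\le CN/A^d$, where $C$ depends only on $d,\theta,\rho,b$ and $\nu(B_b)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $j\in\Z^d$ with $0\le j_l\le\rho A/d$ for all $l$, and put $\ell(j)=\sum_lj_lq_{i_l}$. Then $\#\Lambda\ge(\rho A/d)^d$ and $0\le\ell(j)\le N$. If $i\le i'$ are among the given indices, then $\|q_iq_{i'}\alpha\|\le q_i|\delta_{i'}|<1/A$. So for fixed $x$ and $l$, any two of the points $q_{i_l}R^{\ell(j)}x$, $j\in\Lambda$, are within $\rho$ of each other.

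Suppose that $R^{\ell(j)}x\in E$ for some $j\in\Lambda$. Then every step in the $l$th direction inside $\Lambda$ changes $\varphi_{\ell(j)}(x)$ by $\pm v_l$, up to an error of at most $\theta$. Following a shortest lattice path, we obtain
\[
|\varphi_{\ell(j)}(x)-\varphi_{\ell(j')}(x)|\ge\theta\sum_l|j_l-j'_l|\qquad(j,j'\in\Lambda).
\]
Consequently, for any $x$ and $z$, at most $C_0=(8b/\theta+1)^d$ elements $j\in\Lambda$ satisfy both $R^{\ell(j)}x\in E$ and $|z-\varphi_{\ell(j)}(x)|\le2b$.

For each $j\in\Lambda$, replacing $x$ by $R^{\ell(j)}x$ gives
\begin{align*}
\frac{u_N(F,E)}{\nu(B_b)}&\le\sum_{k<N}\lambda\{x\in E:|\varphi_k(x)|\le2b\}\\
&\le\sum_{k<2N}\lambda\{x:R^{\ell(j)}x\in E,\ |\varphi_k(x)-\varphi_{\ell(j)}(x)|\le2b\}.
\end{align*}
Summing over $j$ yields $\#\Lambda\cdot u_N(F,E)\le2NC_0\,\nu(B_b)$.
\end{proof}

The second lemma counts the returns from the thin subcolumn.

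\begin{lemma}\label{lower}
Take a resonance of order $L$ with target $\tau$. Let $J$ be an arc of positive length on which $|\psi_\tau-v|\le\theta$ almost everywhere, where $v\in\R^d$ and $\theta\ge0$. Put $N=q_n$ and
\begin{gather*}
E=\{x:q_ix\in J\text{ for all }i\in I\},\\
K=\{tv+z:|t|\le6L\lambda(J),\ |z|\le6L\theta\lambda(J)\}.
\end{gather*}
Then, along the resonance,
\[
\liminf\frac{A^d}N\,u_N(F,E)\gtrsim\frac{\mu(F)^2\lambda(J)^{2L}}{\vol(K)},
\]
where the right side is $\infty$ if $\vol(K)=0$.
\end{lemma}

\begin{proof}
Let $F'=F\cap(E\times\Gamma)$. By Lemma~\ref{resonance}(iii), $\mu(F')\to\mu(F)\lambda(J)^L$. Let $G=\sum_{i\in I}g_i$. Since $w_i\le Va_{i+1}$ and $n\le L+\sum_{i<n,\,i\notin I}a_{i+1}^2$, Lemma~\ref{coboundary} gives
\[
\max_{0\le k<N}\|\varphi_k-(G\circ R^k-G)\|_2=o(A).
\]
By Chebyshev's inequality, the measure condition of Lemma~\ref{confined} eventually holds for $F'$ with some $r=o(A)$.

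Fix $t_0\in J$. By Lemma~\ref{resonance}(ii), for $i\in I$ and $t\in J$,
\[
|\Psi_{q_i}(t)-\Psi_{q_i}(t_0)-(t-t_0)v|\le\theta\lambda(J)+o(1),
\]
where $t-t_0$ is measured along $J$. Also $1/(q_i|\delta_i|)\le6A$. Thus $G(E)$ lies in a translate $Z$ of $AK+B_{o(A)}$. As $K$ is compact, $\vol(Z+B_{r+b+1})=A^d(\vol(K)+o(1))$. Apply Lemma~\ref{confined} and use $u_N(F,E)\ge u_N(F')$.
\end{proof}

It remains to find profiles to which these lemmas apply.

\begin{lemma}\label{profiles}
Under the hypotheses of Theorem~\ref{negative}, one of the following holds.
\begin{enumerate}[(a)]
\item Some profile is a step function whose values span $\R^d$, and one of its values $v$ satisfies $\R v\ne\R^d$.
\item $d=1$, and there are $\tau^m\to\tau^0$ in $H$, arcs $J_m$ and a constant $C_1>0$ such that $\psi_{\tau^0}\neq0$ almost everywhere, $0<\lambda(J_m)\to0$, and $|\psi_{\tau^m}|\le C_1\lambda(J_m)$ almost everywhere on $J_m$.
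\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) of the theorem, the profile $\psi_\beta=\varphi$ satisfies (a). In case (iii), take $\tau^m=\tau^0=0$ and arcs $J_m$ shrinking to $\frac12$; this gives (b). Now consider case (ii), and assume that (a) fails. This means that no nonzero profile vanishes on an arc.

The preimage of $H$ in $\R^s$ is a locally finite union of parallel affine subspaces. So its intersection with $[0,1]^s$ is a finite union of compact convex polytopes, on each of which the order of the coordinates is fixed. On such a polytope, relabel so that $\tau_1\le\dots\le\tau_s$. These points cut $\T$ into $s$ arcs, possibly degenerate, whose lengths $\pi_l(\tau)$ are affine in $\tau$. On the arc that starts at $\tau_l$, the value of $\psi_\tau$ is
\[
v_l(\tau)=c_l-\sum_jc_j\pi_j(\tau),\qquad c_l=\sigma_1+\dots+\sigma_l .
\]
This is also affine in $\tau$.

Since $\varphi$ is not balanced, we can pass to a subsequence to find one polytope $\Delta$, one index $k$, and points $\xi^m\to\tau^0$ in $\Delta$ such that
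\begin{equation}\label{unbalanced}
\pi_k(\xi^m)>0,\qquad\psi_{\xi^m}\not\equiv0,\qquad|v_k(\xi^m)|\big/\|\psi_{\xi^m}\|_1\to0 .
\end{equation}
In particular $v_k(\tau^0)=0$.

Suppose first that $\psi_{\tau^0}\not\equiv0$. As (a) fails, $\psi_{\tau^0}$ is nowhere zero and $\pi_k(\tau^0)=0$. At $\tau^m=(1-\frac1m)\tau^0+\frac1m\xi^1$, the $k$th arc has length $\pi_k(\xi^1)/m$ and carries the value $v_k(\xi^1)/m$. This gives (b).

Suppose instead that $\psi_{\tau^0}\equiv0$. Let $\pi=\sum_{l:\,c_l\ne c_k}\pi_l$. Since $v_l-v_k=c_l-c_k$, we have $\pi(\tau^0)=0$. So the polytope $\Delta'=\Delta\cap\{\pi\le\frac12\}$ contains $\xi^m$ for large $m$. Moreover $\pi(\xi^m)>0$, since otherwise $\psi_{\xi^m}$ would be constant and hence zero. Thus $\Delta'\cap\{\pi>0\}$ is convex and dense in $\Delta'$. The function $v_k$ has no zero on this set, because (a) fails. It follows that $v_k$ does not change sign on $\Delta'$, so $|v_k|$ is affine there.

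At each vertex of $\Delta'$ where $v_k=0$ we have $\pi=0$. So $\pi\le C|v_k|$ at all vertices for some $C$, and hence on all of $\Delta'$. But then
\[
\|\psi_\tau\|_1\le|v_k(\tau)|+\pi(\tau)\max_l|c_l-c_k|\lesssim|v_k(\tau)|\qquad(\tau\in\Delta'),
\]
which contradicts \eqref{unbalanced}.
\end{proof}

We can now prove the second theorem.

\begin{proof}[Proof of Theorem~\ref{negative}]
Fix $\alpha$ satisfying the conclusions of Lemmas~\ref{resonance}(i) and~\ref{ergodic}. Assume that $T$ is weakly rationally ergodic, and take $F$ from Lemma~\ref{small}. There is $\delta>0$ such that
\begin{equation}\label{half}
u_N(F)\le2u_N(F,\T\setminus E_0)\qquad\text{for all }N,\text{ whenever }\lambda(E_0)\le\delta .
\end{equation}
We treat the two alternatives of Lemma~\ref{profiles} in turn.

\smallskip
\noindent{\bf Case (a).} Let $\psi_\tau$ be the profile given by the lemma. Choose a basis $v_1,\dots,v_d$ among its values. Choose disjoint closed arcs $J_1,\dots,J_d$ of positive length, and $\rho\in(0,1]$, such that the closed $\rho$-neighborhood of $J_l$ contains no $\tau_j$ and $\psi_\tau=v_l$ on it. Choose $L$ so large that $\sum_l(1-\lambda(J_l))^L<\delta$. Take a resonance of order $L$ with target $\tau$, and put $N=q_n$.

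Let $E_0$ be the set of $x$ for which some $J_l$ contains none of the points $q_ix$, $i\in I$. By Lemma~\ref{resonance}(iii), eventually $\lambda(E_0)\le\delta$. The complement of $E_0$ is covered by at most $L^d$ sets of the form considered in Lemma~\ref{upper}. By Lemma~\ref{resonance}(ii), the hypotheses of that lemma eventually hold, with a fixed $\theta>0$. So \eqref{half} gives
\[
u_N(F)=O(N/A^d)
\]
along the resonance.

Now apply Lemma~\ref{lower}, with $\theta=0$, to an arc on which $\psi_\tau=v$. The set $K$ lies in $\R v\ne\R^d$, so it has volume zero. Hence $A^du_N(F)/N\to\infty$, a contradiction.

\smallskip
\noindent{\bf Case (b).} The function $\psi_{\tau^0}$ is continuous and nonzero off a finite set. So we can choose $\rho\in(0,1]$ and a finite family $\mathcal J$ of closed arcs whose union has measure at least $1-\delta$, together with numbers $v_J\ne0$, with the following property. For $J\in\mathcal J$, the closed $\rho$-neighborhood of $J$ contains no $\tau^0_j$, and $|\psi_{\tau^0}-v_J|\le|v_J|/4$ on it. For all large $m$ the same holds with $\tau^m$ in place of $\tau^0$ and $|v_J|/3$ in place of $|v_J|/4$.

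Fix such an $m$. Take a resonance of order one with target $\tau^m$ and $I=\{i\}$, and put $N=q_n$. By Lemma~\ref{resonance}(ii), Lemma~\ref{upper} eventually applies to each $J\in\mathcal J$ with $\theta=|v_J|/2$. The set $E_0=\{x:q_ix\notin\bigcup\mathcal J\}$ has measure at most $\delta$. So \eqref{half} eventually gives
\[
u_N(F)\le C_2N/A,
\]
where $C_2$ does not depend on $m$.

Let $E=\{x:q_ix\in J_m\}$, and apply Lemma~\ref{lower} with $v=0$ and $\theta=C_1\lambda(J_m)$. Here $\vol(K)=12C_1\lambda(J_m)^2$, so the factor $\lambda(J_m)^2$ cancels. We eventually get $u_N(F,E)\ge c_2N/A$, where $c_2>0$ does not depend on $m$.

Thus for every large $m$ there are an integer $N$ and a set $E$ of measure $\lambda(J_m)$ with
\[
u_N(F,E)\ge\frac{c_2}{C_2}\,u_N(F).
\]
Since $\lambda(J_m)\to0$, this contradicts Lemma~\ref{small}.
\end{proof}

\end{document}
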